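\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}

\begin{document}

\title{Spectral signature and stability of a vortex in a harmonically
trapped Bose gas: exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bogoliubov spectrum of a singly quantized vortex in an
axially symmetric harmonic trap is real, for every repulsive coupling and
every aspect ratio. The vortex always has a dipole mode strictly below the
radial trap frequency, and the ground state never does. For winding number
$m$, complex frequencies are confined to multipoles $2\le|l|\le2m-2$. In the
Thomas-Fermi regime we bound the precession frequency of the single vortex
and deduce that it is stable for all time under the nonlinear
three-dimensional Gross-Pitaevskii equation.
\end{abstract}

\maketitle

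%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Introduction %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Quantized vortices are now made routinely in trapped Bose-Einstein
condensates \cite{made}, and both their precession and their effect on
collective frequencies have been measured \cite{measured}. Dodd, Burnett,
Edwards, and Clark \cite{Dodd} proposed such spectroscopy as a means of
detecting them. They solved the Bogoliubov equations numerically for one
trap geometry, and found a dipole mode below the trap frequency with no
counterpart in the ground state. This ``anomalous'' mode has negative energy
\cite{Rokhsar}. Its frequency has since been found by expansions at weak
\cite{Linn} and strong \cite{SF} coupling and by computation \cite{Feder}.
The splitting of counter-propagating modes has been estimated by
perturbation theory and sum rules \cite{split}.

A mode of negative energy can merge with one of positive energy and give
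complex frequencies. For winding number $m$ it is known that this can happen
only for multipoles $0<|l|<2m$ \cite{GP,KP}, which leaves the dipole modes of
the ordinary $m=1$ vortex undecided. Computations find them real
\cite{GP,KP,Pu}, and in a large condensate this is attributed to a separation
of frequency scales \cite{AB}, but to our knowledge there is no proof for
general coupling. Less is known about nonlinear stability. A range of rotation
rates in which the vortex locally minimizes the energy has been found by
numerical and variational methods \cite{window}. The closest rigorous results
concern the planar equation. They treat small amplitudes \cite{GAP}, or
Thomas-Fermi minimizers with a vortex near the center \cite{IM}. In this paper
we settle linear stability and the spectral signature in three dimensions for
all parameters, and prove nonlinear stability for all sufficiently large
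condensates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Method %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the zero-temperature Gross-Pitaevskii (GP) equation, in units where
$\hbar$, the atomic mass, and the radial trap frequency equal 1:
\begin{equation}
i\partial_t\Psi=(H+g|\Psi|^2)\Psi,\qquad H=-\tfrac12\nabla^2+V,\qquad
V=\tfrac12(\rho^2+\lambda^2z^2).
\label{gp}
\end{equation}
Here $\lambda>0$, and $g=4\pi N_0a>0$ for $N_0$ atoms of scattering length
$a$. Perturbations are measured in the energy norm,
$\|\Psi\|_H^2=\langle\Psi,H\Psi\rangle$. The vortex is the normalized state
$\psi=f(\rho,z)e^{im\phi}$ of least energy for given $m\ge1$, and $m=0$ gives
the ground state. This state exists and is unique up to a phase, it is smooth
and rapidly decreasing, and $f>0$ off the axis \cite{Seiringer}. Write $\mu$
for its chemical potential, $n=gf^2$, and a prime for $\partial_\rho$. On
functions of $(\rho,z)$ define
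\begin{equation}
A_j=H+\frac{j^2}{2\rho^2}+n-\mu,\qquad\text{so that}\quad A_mf=0 .
\end{equation}

Normal modes have the form
$\Psi=e^{-i\mu t}(\psi+ue^{-i\omega t}+v^*e^{i\omega^*t})$, with
$u=Ue^{i(m+l)\phi}$ and $v=-We^{i(l-m)\phi}$. The label used in
Ref.~\cite{Dodd} is $m_u=m+l$. For $Z=(U,W)$ the Bogoliubov equations are
\begin{equation}
\M_lZ=\omega\sigma Z,\qquad
\M_l=\begin{pmatrix}A_{m+l}+n&-n\\-n&A_{m-l}+n\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\label{bdg}
\end{equation}
A mode has norm $\langle Z,\sigma Z\rangle$ and energy
$\langle Z,\M_lZ\rangle$. Exchanging $U$ and $W$ reverses the signs of $l$,
$\omega$, and the norm, so we take $l\ge0$ and keep both signs of the norm.
When the frequencies are real, let $\omega_l^+$ be the lowest of positive norm
and $\omega_l^-$ the highest of negative norm. We call $\omega_a=\omega_1^-$
the anomalous frequency. We shall prove four statements.

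\begin{enumerate}
\item[(i)] For all $g$ and $\lambda$, complex frequencies can occur only for
$2\le l\le2m-2$. For $m=1$ the whole spectrum is real, and every solution of
the linearized equation stays bounded in the energy norm, apart from a drift
of the overall phase.

\item[(ii)] For all $g$ and $\lambda$, a vortex has
$0<\omega_a<\omega_1^+=1$, whereas the ground state has no mode with $l\ne0$
and $|\omega|<1$. For $m=1$ and every $l\ge2$, the lowest co-rotating
frequency exceeds the lowest counter-rotating one:
$\omega_l^+>-\omega_l^->0$.

\item[(iii)] For $m=1$, fixed $\lambda$, and $g$ sufficiently large,
$\omega_a\le C_\lambda\,\mu^{-1}\ln\mu$.

\item[(iv)] For $m=1$, fixed $\lambda$, and $g$ sufficiently large or
sufficiently small, there is a constant $C$ such that every solution of
Eq.~(\ref{gp}) starting close enough to $\psi$ satisfies
\begin{equation}
\sup_t\,\min_\theta\|\Psi(t)-e^{i\theta}\psi\|_H\le C\,\|\Psi(0)-\psi\|_H .
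\label{orbital}
\end{equation}
\end{enumerate}

The proofs use three standard tools. Unmarked integrals are over all space,
and $p_\pm=\max(\pm p,0)$. An inequality between our quadratic forms need only
be checked on real, smooth functions with compact support off the axis. The
coefficients are real, and such supports suffice because a line has zero
capacity.

First, for a Schr\"odinger operator $S=-\frac12\nabla^2+\text{potential}$,
integration by parts gives
\begin{equation}
\langle\alpha p,S\alpha p\rangle=\tfrac12\int p^2|\nabla\alpha|^2
+\int\alpha^2\,p\,Sp .
\label{gsr}
\end{equation}
Taking $p=f$ shows that $A_m\ge0$, with kernel spanned by $f$.

Second, we have a maximum principle. Let $S=A_m+k$, with a function $k>0$.
If $Sp\ge0$ weakly off the axis and $(1+1/\rho)p_-$ is square integrable, then
$p\ge0$. To see this, multiply by $\kappa^2p_-$, where $\kappa$ is a cutoff,
to obtain $\int k\kappa^2p_-^2\le\frac12\int|\nabla\kappa|^2p_-^2$. The right
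side tends to zero as $\kappa\to1$ with $|\nabla\kappa|\le C(1+1/\rho)$. If
$p$ is smooth and $Sp>0$, then $p>0$ off the axis, since $Sp\le0$ at a zero
minimum.

Third, let $I_l$ be the set of real $c$ for which $\M_l-c\sigma$, an operator
with compact resolvent, is strictly positive. If $c\in I_l$, then
$(\M_l-c\sigma)^{-1}\sigma$ is compact, injective, and self-adjoint in the
scalar product $\langle Z,(\M_l-c\sigma)Z\rangle$, and its eigenvalues are
$1/(\omega-c)$. The frequencies are therefore real, the modes are complete,
and each norm has the sign of $\omega-c$. Expansion in these modes shows that
\begin{equation}
I_l=(\omega_l^-,\omega_l^+)\quad\text{whenever $I_l$ is not empty},
\label{interval}
\end{equation}
and that $\M_l-c\sigma\ge0$ precisely on the closure of this interval.

It is also convenient to set $U=X+Y$, $W=X-Y$, and $B_l=A_m+l^2/2\rho^2$.
Then $q_l(c)=\frac12\langle Z,(\M_l-c\sigma)Z\rangle$ becomes
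\begin{equation}
q_l(c)=\langle X,B_lX\rangle+\langle Y,(B_l+2n)Y\rangle
+2\int\Big(\frac{ml}{\rho^2}-c\Big)XY .
\label{form}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%% Linear spectrum %%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the dipole modes. For a vortex in a uniform medium, their
stability follows from the fact that both components of the translation mode
are free of nodes \cite{GL}. A trap destroys that zero mode, but a harmonic
trap has an exact center-of-mass oscillation \cite{Kohn}. Our main observation
is that this oscillation, taken in the sense of the circulation, is free of
nodes.

Put $B=B_1$, so that $A_{m\pm1}=B\pm m/\rho^2$. The equation $A_mf=0$ and its
$\rho$ derivative give
\begin{equation}
B(\rho f)=-f',\qquad B(f/\rho)=f'/\rho^2,\qquad
(B+2n)f'=m^2f/\rho^3-\rho f .
\label{ids}
\end{equation}
It follows that Eq.~(\ref{bdg}) with $l=1$ and $\omega=1$ is solved by
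$Z_*=(U_*,W_*)$, where
\begin{equation}
U_*=(\rho+m/\rho)f-f',\qquad W_*=(\rho+m/\rho)f+f'.
\end{equation}
Its norm is $-4\int(\rho+m/\rho)ff'=4$. With $P=mf/\rho-f'$,
Eq.~(\ref{ids}) also gives
\begin{align}
(A_{m+1}+2n)P&=\rho f+2mnf/\rho>0,\label{Peq}\\
(B+2n+1)(f'+\rho f)&=m^2f/\rho^3+2n\rho f>0 .\label{Req}
\end{align}
Now $Pe^{i(m+1)\phi}=-(\partial_x+i\partial_y)\psi$ has finite kinetic
energy, so $P/\rho$ is square integrable. The maximum principle applied to
Eq.~(\ref{Peq}) yields $P>0$. Since $(f'+\rho f)_-\le P$, it then applies to
Eq.~(\ref{Req}) as well. Hence, off the axis,
\begin{equation}
-\rho f<f'<mf/\rho,\qquad U_*>\rho f,\qquad W_*>mf/\rho .
\label{signs}
\end{equation}
We may therefore write $Z=(\alpha_1U_*,\alpha_2W_*)$ and use
Eq.~(\ref{gsr}) on each component:
\begin{equation}
2q_1(1)=\tfrac12\int\big(U_*^2|\nabla\alpha_1|^2+W_*^2|\nabla\alpha_2|^2\big)
+\int nU_*W_*(\alpha_1-\alpha_2)^2 .
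\label{squares}
\end{equation}
By Fatou's lemma the right side remains a lower bound for every $Z$ of finite
energy. Thus $\M_1-\sigma\ge0$, with kernel spanned by $Z_*$. The lowest
eigenvalue of $\M_1-c\sigma$ is simple and zero at $c=1$, and its slope there
is negative because $Z_*$ has positive norm. It is positive for $c$ just below
1, and so
\begin{equation}
I_1=(\omega_a,1),\qquad\omega_a<1 .
\label{dipole}
\end{equation}
The trap frequency separates the dipole modes of positive norm from those of
negative norm, and the two families can never meet.

If $l\ge1$ and $l\ge2m-1$, then $(m\pm l)^2\ge(m\pm1)^2$. Hence $\M_l\ge\M_1$
and $I_l\supset I_1$, so these frequencies are real too. For $l=0$ we have
$\M_0\ge0$. A mode of complex frequency has zero norm and zero energy, which
here would force $\M_0Z=0$ and $\omega=0$. Only $2\le l\le2m-2$ remains. For
$m=4$ these are exactly the multipoles $l=2,\dots,6$ in which instabilities
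have been found numerically \cite{KO}.

For $m=1$, write a general perturbation as
$e^{i\phi}[\delta_0+\sum_{l\ge1}(U_le^{il\phi}-W_l^*e^{-il\phi})]$. For any
real numbers $c_l$, the linearized motion conserves
\begin{equation}
\langle\delta_0,A_1\delta_0\rangle+2\int n({\rm Re}\,\delta_0)^2
+\sum_{l\ge1}\langle Z_l,(\M_l-c_l\sigma)Z_l\rangle .
\label{conserved}
\end{equation}
Take all $c_l$ equal to one $c\in I_1$. The operators in the sum then have a
common positive lower bound, and differ from the oscillator Hamiltonian by
terms bounded uniformly in $l$. The $l=0$ part has discrete spectrum and
vanishes only on real multiples of $if$. So Eq.~(\ref{conserved}) controls the
energy norm modulo the phase direction $i\psi$. This proves (i).

To show that $\omega_a>0$ for $m\ge1$, we exhibit a perturbation of negative
energy. The translation $Z_T=(P,\,mf/\rho+f')$ satisfies
$\M_1Z_T=(\rho f,-\rho f)$ by Eq.~(\ref{ids}). Let $p=(f')_-$, which obeys
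$p\le P$, and take $Z=Z_T+(-p,p)$. Multiplying the last of Eqs.~(\ref{ids}) by
$p$ gives $\langle p,(B+2n)p\rangle=\int p\,(\rho f-m^2f/\rho^3)$. Therefore
\begin{equation}
q_1(0)=-\int\rho ff'-2\int\rho fp+\langle p,(B+2n)p\rangle
=-\int\rho f(f')_+-m^2\int\frac{fp}{\rho^3}<0 .
\end{equation}
Thus $0\notin[\omega_a,1]$, and $0<\omega_a<1$. For the ground state,
Eq.~(\ref{dipole}) still holds, but $\M_l$ is symmetric under exchange of $U$
and $W$. In that case $I_l\supset(-1,1)$ for every $l\ge1$, and no frequency
lies in this interval.

Now let $m=1$ and $l\ge2$. Since $A_{1+l}>0$ and $A_{1-l}\ge0$, we have
$0\in I_l$, so $\omega_l^-<0<\omega_l^+$. The mode at $c=\omega_l^+$ has
$q_l(c)=0$, and $XY\not\equiv0$ because its norm is $4\int XY$. Replace
$(X,Y)$ by $(|X|,-|Y|)$ in Eq.~(\ref{form}). As
$|l/\rho^2-c|<l/\rho^2+c$, the new pair has $q_l(-c)<0$. Hence
$-\omega_l^+<\omega_l^-$, which completes (ii).

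A driving potential $d(\rho,z)e^{i\phi}$ couples to a dipole mode through
$\int d\,f(U-W)$. The anomalous mode has $U\ne W$, so suitable drivers excite
it. A rigid displacement of the trap, $d=\rho$, which was suggested in
Ref.~\cite{Dodd}, is not among them, since it moves only the center of mass
\cite{Kohn}.

%%%%%%%%%%%%%%%%%%%%%%%%%% Nonlinear stability %%%%%%%%%%%%%%%%%%%%%%%%%%%

We turn to the nonlinear motion, with $m=1$ from here on. Equation~(\ref{gp})
has global solutions, continuous in the energy norm, which conserve the energy
$E$, the number $N$, and the angular momentum $L_z$ \cite{AMS}. The vortex is
a critical point of $\Lambda=E-\mu N-\Omega(L_z-N)$, and the second-order term
of $\Lambda$ is Eq.~(\ref{conserved}) with $c_l=l\Omega$. Suppose that
\begin{equation}
l\Omega\in I_l\quad\text{for all }l\ge1 .
\label{criterion}
\end{equation}
Then $0<\Omega<1$ and $H-\Omega L_z\ge(1-\Omega)H$. The second-order term thus
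has discrete spectrum and is bounded below by a positive multiple of
$\|\delta\psi\|_H^2$ for $\delta\psi$ orthogonal to $i\psi$. That
orthogonality can be arranged by the choice of $\theta$, and the remainder is
$O(\|\delta\psi\|_H^3)$ by Sobolev's inequality. Near the vortex,
$\Lambda[\Psi]-\Lambda[\psi]$ is therefore comparable to
$\min_\theta\|\Psi-e^{i\theta}\psi\|_H^2$. Conservation of $\Lambda$ and
continuity in time give Eq.~(\ref{orbital}). This is the usual energy method
\cite{GSS}; the task is to find one $\Omega$ that serves for every $l$.

We first show that, for any $g$,
\begin{equation}
l\Omega\in I_l\quad\text{for all }l\ge2\quad\text{if}\quad
0<\Omega\le\frac{1}{2\sqrt{1+\mu}} .
\label{surface}
\end{equation}
The interval $I_2$ contains both 0 and $I_1$, hence also $2\Omega$. For
$l\ge3$, use $B_l\ge l^2/2\rho^2$ in the first term of Eq.~(\ref{form}) and
minimize over $X$ at each point. This gives
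\begin{equation}
q_l(l\Omega)\ge\langle Y,[B_l+2n-2\rho^2(\rho^{-2}-\Omega)^2]Y\rangle
\ge\langle Y,(A_2+n+4\Omega-2\Omega^2\rho^2)Y\rangle .
\end{equation}
Setting $W=0$ in $\M_1-\sigma\ge0$ gives $A_2+n\ge1$. Also
$A_2+n\ge\rho^2/2-\mu$, so $\rho^2\le2(1+\mu)(A_2+n)$. Hence
$q_l(l\Omega)\ge4\Omega\int Y^2$. The form is also positive when $Y=0$ and
$X\ne0$, which proves Eq.~(\ref{surface}).

Since $\mu\ge\int(Vf^2+gf^4)\to\infty$ as $g\to\infty$, statement (iii) and
Eqs.~(\ref{dipole}) and (\ref{surface}) will establish Eq.~(\ref{criterion})
for large $g$ throughout the range
\begin{equation}
C_\lambda\frac{\ln\mu}{\mu}<\Omega\le\frac{1}{2\sqrt{1+\mu}} .
\label{range}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%% Thomas-Fermi regime %%%%%%%%%%%%%%%%%%%%%%%%%%%

The bound (iii) has the order predicted by matched asymptotics \cite{SF}. Its
proof must control the core, the surface of the cloud, and the points where
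they meet. We estimate the density, eliminate $Y$ from $q_1(0)$, show that
$q_1(0)$ is at most slightly negative, and make up the deficit with a small
multiple of $q_1(1)$. Below, $\mu$ is large, and $\lesssim$ and $\asymp$
denote one-sided and two-sided bounds with constants depending only on
$\lambda$. Define
\begin{equation}
s=(\mu-V)_++\mu^{1/3},\qquad\tau=s/\mu,\qquad
\xi=(|\mu-V|+\mu^{1/3})^{-1/2},\qquad F=f/\rho .
\end{equation}
Let $D$ be the region $V\le\mu+\mu^{1/3}$, in which $\xi^{-2}\asymp s$.

The density estimates we need are
\begin{equation}
|\nabla F|\lesssim F/\xi\quad\text{everywhere},\qquad
gF^2\asymp\frac{s^2}{1+s\rho^2}\quad\text{in }D .
\label{density}
\end{equation}
Within a distance $O(\xi)$ of any point ${\bf r}_0$, $V$ changes by
$O(\mu^{1/3})$, so $s$ and $\xi$ change by bounded factors. Off the axis,
$\frac12\nabla^2\sqrt n\ge(n-s)\sqrt n$. Comparison with the supersolution
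$C\xi/(\xi^2-|{\bf r}-{\bf r}_0|^2)$, where $\xi=\xi({\bf r}_0)$, gives
$n\lesssim\xi^{-2}$. If $\rho$ is read as the radius in four dimensions, $F$
is a positive smooth solution of $\nabla^2F=2(V+n-\mu)F$ in five dimensions,
with a coefficient of size $O(\xi^{-2})$. Harnack's inequality and the
interior gradient estimate \cite{GT} give the first bound. In particular, $F$
changes by a bounded factor over distances $O(\xi)$. Applying $n\lesssim s$ at
a point farther from the axis by $\xi$ gives the upper bound on $gF^2$.

For the lower bound, fix a large number $L$. Every ${\bf r}_0\in D$ is within
$O(\xi)$ of a ball of radius $L\xi$ on which $\rho\ge L\xi$ and
$\mu-V\ge s({\bf r}_0)/2$. To reach it, move away from the axis, after first
moving toward the origin if $s\asymp\mu^{1/3}$; there
$|\nabla V|\asymp\sqrt\mu$. The inequality $A_1\ge0$ holds without axial
symmetry, by Eq.~(\ref{gsr}). Testing it with the lowest Dirichlet
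eigenfunction of the ball shows that $n\ge s({\bf r}_0)/4$ somewhere in the
ball. This proves Eq.~(\ref{density}), and with it
\begin{equation}
2n+1/2\rho^2\ge c_0(s+\rho^{-2})\quad\text{in }D,
\label{stiff}
\end{equation}
for some constant $c_0>0$.

To eliminate $Y$ we construct a positive function $h$ such that
\begin{equation}
(B+2n)h\ge\rho f,\qquad h\lesssim f(\rho\Gamma_1+\Gamma_2),\qquad
\Gamma_1=\mu^{-1}\tau^{-3/2},\quad\Gamma_2=\mu^{-3/2}\tau^{-9/4}.
\label{barrier}
\end{equation}
The first inequality is meant weakly. For a minimum of functions it suffices
to check each where it is the smallest, because the kinks contribute with the
favorable sign. Start with $h_1=2\min(P,2\rho f)+8f$. By Eqs.~(\ref{ids}) and
(\ref{Peq}), both branches give
$(B+2n)h_1\ge(2\rho-4/\rho+4/\rho^2)f\ge\rho f$.

In the region $s\ge L_1\mu^{1/3}$ take
$h_2=C_0f(\rho\Gamma_1+3\Gamma_2/c_0)$. By Eq.~(\ref{density}) and
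$|\nabla V|\lesssim\sqrt\mu$, the terms of $(B+2n)h_2$ containing derivatives
of $\Gamma_j$ are $\lesssim(\mu/s^3)^{1/2}sh_2$ in size. We fix $L_1$ so large
that they are at most $c_0sh_2/2$. Equations~(\ref{ids}), (\ref{signs}), and
(\ref{stiff}) then give
\begin{equation}
\frac{(B+2n)h_2}{C_0f}\ge\Gamma_1\Big(\frac{c_0s\rho}{2}-\frac{3}{2\rho}\Big)
+\frac32\Gamma_2(s+\rho^{-2})\ge\frac{c_0\rho}{4},
\end{equation}
where we used $s+\rho^{-2}\ge2\sqrt s/\rho$, $\sqrt s\,\Gamma_2\ge\Gamma_1/2$,
and $s\Gamma_1\ge1/2$. On the boundary of the region, $\Gamma_1$ and
$\Gamma_2$ are independent of $\mu$. A large constant $C_0\ge4/c_0$ thus makes
$h_2>h_1$ there. The function equal to $\min(h_1,h_2)$ in the region and to
$h_1$ outside satisfies Eq.~(\ref{barrier}).

Next let $K$ be a large number, with $\mu$ large depending on $K$. Implied
constants will not depend on $K$. Set
\begin{equation}
\rho_1=\sqrt\mu/K^2,\qquad b=K/\sqrt\mu,\qquad\zeta=1/\rho+b\chi,\qquad
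w=f^2\zeta^2,\qquad X=f\zeta\beta .
\end{equation}
Here $\chi$ is a fixed smooth function of $\rho/\rho_1$ that rises from 0 to 1
across the shell $T=\{\rho_1<\rho<2\rho_1\}$. Note that $w\ge F^2$, that
$w\asymp F^2$ for $\rho\le2\rho_1$, and that $\zeta\asymp1/\rho+b$. We have
\begin{equation}
B(f\zeta)=\frac{f'}{\rho^2}+\frac{b\chi f}{2\rho^2}
-\frac{bf}{2}\nabla^2\chi-b\chi'f'.
\label{Bzeta}
\end{equation}

The maximum principle gives $f'+h\ge0$, so $G=f'+2h$ is positive. It satisfies
$(B+2n)G\ge f/\rho^3+\rho f\ge f\zeta/\rho^2$. By Eq.~(\ref{gsr}),
$\langle Y,(B+2n)Y\rangle\ge\int f\zeta Y^2/(\rho^2G)$. Minimizing over $Y$ at
each point, the last two terms of Eq.~(\ref{form}) at $c=0$ are together at
least $-\int f\zeta G\beta^2/\rho^2$. We treat the first term by
Eqs.~(\ref{gsr}) and (\ref{Bzeta}). The singular core terms $f'/\rho^2$
cancel, and $f'<f/\rho$ leaves
\begin{equation}
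q_1(0)\ge\frac{{\cal D}+{\cal G}}{2}-\frac{C}{K\rho_1^2}\int_Tw\beta^2
-2\int\frac{f\zeta h}{\rho^2}\beta^2,
\label{reduced}
\end{equation}
where ${\cal D}=\int w|\nabla\beta|^2$ and
${\cal G}=\int b\chi f^2\zeta\beta^2/\rho^2$.

We control the negative terms with three weighted inequalities. Put
$s_0=s(0,z)$. Within the slab $\lambda^2z^2<2\mu$, let $J$ be the region
$\rho^2<s_0$ and $R$ the region $1<\rho<2$. Define ${\cal P}=\int_Rw\beta^2$
and $\N={\cal D}+{\cal G}+\rho_1^{-2}(\ln\mu){\cal P}$. Then
\begin{equation}
\int_J\frac{F^2\beta^2}{\rho^2+\rho_1^2}\lesssim\N,\qquad
\frac1\mu\int_D\frac{w\beta^2}{\tau^{15/8}}\lesssim\N,\qquad
\int_{D^c}\frac{w\beta^2}{\xi^2}\lesssim\mu^{1/12}\N .
\label{hardy}
\end{equation}

The first is proved at fixed $z$. We have $J\subset D$ and $s\asymp s_0$ in
$J$, so $F^2\rho\asymp(s_0/g)\nu$ with $\nu=s_0\rho/(1+s_0\rho^2)$. Let
$\gamma=\beta-\beta|_{\rho=1}$. Integration by parts on $\rho>1$ and the
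Cauchy-Schwarz inequality give
\[
\int_1^{\sqrt{s_0}}\frac{\gamma^2}{\rho^3}\,d\rho\le
\int_1^{\sqrt{s_0}}\frac{\gamma'^2}{\rho}\,d\rho,\qquad
\int_0^1\nu\gamma^2d\rho\lesssim\ln\mu\int_0^1\nu\gamma'^2d\rho .
\]
For the constant part, $\int_0^{\sqrt{s_0}}\nu\,d\rho\lesssim\ln\mu$ and
$\beta^2|_{\rho=1}\lesssim\int_1^2(\beta^2+\beta'^2)d\rho$. The inequality
follows because $\ln\mu\le\rho_1^2$.

For the second, the region $V\le\mu/2$ lies in $J$, and there $\rho^2\le\mu$
and $w\lesssim F^2+b^2\chi^2f^2$. Its contribution is bounded by the first
inequality and ${\cal G}$. Now consider the segment
$\mu/4\le V\le\mu+\mu^{1/3}$ of a ray from the origin, with arc length $r$.
Along it $r$, $\rho$, and $\zeta$ vary by bounded factors. By
Eq.~(\ref{density}), $w/\tau$ decreases outward up to a bounded factor.
Integrate $\partial_r\beta$ outward from a point with $V<\mu/2$, use the
Cauchy-Schwarz inequality, and average over the starting point. Where
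$V\ge\mu/2$ this yields
\[
w\beta^2\lesssim\sqrt\mu\;\tau\ln(4/\tau)
\Big[\int w|\nabla\beta|^2dr+\frac1\mu\int_{V<\mu/2}w\beta^2dr\Big],
\]
with both integrals on the segment. Since
$\int\tau^{-7/8}\ln(4/\tau)\,dr\lesssim\sqrt\mu$, integration along the rays
and over their directions proves the second inequality.

For the third, Eqs.~(\ref{signs}) and (\ref{Bzeta}) give
$B(f\zeta)\le(\rho^{-2}+C)f\zeta$, while $B\ge\rho^{-2}+V-\mu$. Let $\kappa$
rise from 0 to 1 across the layer $\mu<V<\mu+\mu^{1/3}$, with
$|\nabla\kappa|^2\lesssim\mu^{1/3}$. Equation~(\ref{gsr}) with $p=f\zeta$ and
$\alpha=\kappa\beta$ gives
\[
\int(V-\mu-C)\kappa^2w\beta^2\lesssim{\cal D}
+\mu^{1/3}\int_{\rm layer}w\beta^2\lesssim\mu^{1/12}\N .
\]
The last step uses the second inequality, whose weight in the layer is
$\mu^{1/4}$. This completes Eq.~(\ref{hardy}).

We return to Eq.~(\ref{reduced}). Points outside $J$ with $\rho\le2\rho_1$
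have $\tau\le4K^{-4}$. Splitting $T$ into its parts in $J$, $D\setminus J$,
and $D^c$, and using the three inequalities in turn, we find that the term on
$T$ is $\lesssim(K^{-1}+\mu^{-1/12})\N$.

In the last term of Eq.~(\ref{reduced}), consider first the region where
$\tau\ge K^{-1/2}$ and $\rho\ge2\rho_1$. There $h\lesssim K^{-1/4}bf$, so for
large $K$ it contributes at most ${\cal G}/4$. Elsewhere the integrand is
$\lesssim(\Gamma_1+\Gamma_2/\rho)w\beta^2$. On each core disk
$\rho<\xi_0=\xi(0,z)$, the weights vary by bounded factors and
\[
\int_0^{\xi_0}\beta^2d\rho\lesssim
\int_0^{\xi_0}(\xi_0\beta'^2+\beta^2/\xi_0)\,\rho\,d\rho .
\]
Outside these disks $1/\rho\lesssim1/\xi$. Since $\Gamma_2\le1$, we may thus
replace $1/\rho$ by $1/\xi$ at a cost $\lesssim\mu^{-1/6}{\cal D}$. The
resulting coefficient $\Gamma_1+\Gamma_2/\xi$ is
$\lesssim\mu^{-1}\tau^{-7/4}$ in $D$. In the three regions that remain it obeys
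\[
\Gamma_1+\Gamma_2/\xi\lesssim
\begin{cases}
K^{-3}\rho_1^{-2},&\tau\ge K^{-1/2},\ \rho<2\rho_1\ \text{(a subset of $J$)},\\
K^{-1/16}\mu^{-1}\tau^{-15/8},&\tau<K^{-1/2}\ \text{in }D,\\
\mu^{-1/6}\xi^{-2},&\text{in }D^c .
\end{cases}
\]
Equation~(\ref{hardy}) now gives
$q_1(0)\ge({\cal D}+{\cal G})/4-C(K^{-1/16}+\mu^{-1/12})\N$. We fix $K$, and
then take $\mu$ large, so that the coefficient of $\N$ is at most $1/8$:
\begin{equation}
q_1(0)\ge\tfrac18{\cal D}-K^4\,\frac{\ln\mu}{\mu}\,{\cal P}.
\label{deficit}
\end{equation}

Finally, the center-of-mass mode controls ${\cal P}$. On $R$ we have
$U_*\asymp W_*\asymp f$ and $n\gtrsim1$, and $f$ varies by a bounded factor at
fixed $z$. In the variables of Eq.~(\ref{squares}),
\[
\beta=\rho X/f=(1+\rho^2)\alpha_2+O(|\alpha_1-\alpha_2|)\quad\text{on }R .
\]
Let $\bar\beta$ and $\bar\alpha_2$ be averages over $1<\rho<2$. The functions
1 and $1+\rho^2$ are linearly independent, so Poincar\'e's inequality gives
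\[
\bar\beta^2\lesssim\int_1^2[\bar\beta-(1+\rho^2)\bar\alpha_2]^2d\rho
\lesssim\int_1^2[\beta'^2+\alpha_2'^2+(\alpha_1-\alpha_2)^2]\,d\rho .
\]
The same bound then holds for $\int_1^2\beta^2d\rho$. Multiplying by $f^2$ and
integrating over $z$, we obtain ${\cal P}\lesssim{\cal D}+q_1(1)$. With
Eq.~(\ref{deficit}), this shows for large $\mu$ that
$q_1(0)+\delta\,q_1(1)\ge0$, where $\delta=C_\lambda\mu^{-1}\ln\mu$. Because
$q_1(c)$ is affine in $c$, it is nonnegative at $c=\delta/(1+\delta)$. Hence
$\omega_a\le\delta$ by Eq.~(\ref{interval}). This proves (iii), and (iv) for
large $g$.

For small $g$, first-order perturbation theory suffices, as in
Refs.~\cite{Linn,GAP}. Put $\epsilon=\mu-2-\lambda/2$ and
$\Omega=1-2\epsilon/5$. For $l\ge3$ we have $A_{1+l}\ge l-\epsilon>l\Omega$
and $A_{1-l}\ge0$, so $l\Omega\in I_l$. Let $e_j\ge0$ be the normalized
profile of the lowest oscillator state of angular momentum $j$. Then
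$n=\epsilon e_1^2/\int e_1^4+O(\epsilon^2)$, and to first order
$\int ne_j^2=\epsilon(j+1)/2^j$ and $\int ne_0e_2=\epsilon/\sqrt2$. At
$\epsilon=0$ the operators $\M_l-l\Omega\sigma$ are nonnegative. For $l=2$ the
only null vector is $(e_3,0)$, and its eigenvalue moves to $4\epsilon/5$. For
$l=1$ the null vectors are $(e_2,0)$ and $(0,e_0)$, on which the perturbation
is
\[
\epsilon\begin{pmatrix}9/10&-1/\sqrt2\\-1/\sqrt2&3/5\end{pmatrix}>0 .
\]
So Eq.~(\ref{criterion}) holds, and (iv) is complete.

These results depend on the trap and the atoms only through $g$ and $\lambda$.
The time-averaged orbiting potential trap of Ref.~\cite{Dodd} is the case
$\lambda=\sqrt8$, and the same proofs cover the planar equation when $z$ is
omitted. Statements (i) and (ii) hold without restriction. We have not
evaluated the thresholds in (iii) and (iv), and at intermediate coupling we
obtain nonlinear stability only under a further condition, such as
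$\omega_a<1/(2\sqrt{1+\mu})$.

To summarize, the center-of-mass oscillation keeps the dipole modes of a
harmonically trapped vortex from colliding. As a result a singly quantized
vortex is linearly stable, and its spectrum distinguishes it from the ground
state, at every repulsive coupling and aspect ratio. In a large condensate it
is a strict local minimum of the rotating-frame energy, up to a phase, over
the range (\ref{range}). It therefore survives all sufficiently small
disturbances for all time under the GP equation, even when the trap is at rest.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% References %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
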